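\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}^4}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\HMfrom}{\widehat{HM}}
\newcommand{\HMred}{HM^{\mathrm{red}}}
\newcommand{\HF}{\mathbf{HF}}
\newcommand{\spinc}{$\mathrm{spin}^c$ }
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On $h$-cobordisms of higher complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $U^{\lceil c/4\rceil}$ annihilates the reduced mod $2$ monopole Floer homology of the boundary of any protocork of complexity $c$, and that this exponent is optimal for every $c$. It follows that an $h$-cobordism which changes a mod $2$ Seiberg-Witten invariant of formal dimension $d$ has Morgan-Szab\'o complexity at least $2d+2$. The inequality is sharp: for every $r\geq 0$ we exhibit an $h$-cobordism of complexity exactly $4r+2$. We also prove that any two smooth manifolds homeomorphic to $E(1)\#m\CPbar$, with $m\geq 8r+1$, are joined by infinitely many $h$-cobordisms of complexity at least $4r+2$.
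\end{abstract}

\maketitle

\section{Statement of results.}
Let $Z:X_0\to X_1$ be an $h$-cobordism between closed, $1$-connected $4$-manifolds. Its complexity $\cC(Z)$, introduced by Morgan and Szab\'o \cite{MS}, is the least number of excess intersections between the attaching spheres of the $3$-handles and the belt spheres of the $2$-handles. It is an even number. A handle decomposition with $c$ excess intersections relates $X_0$ to $X_1$ by twisting a \emph{protocork of complexity $c$}. The effect of the twist on Seiberg-Witten invariants is controlled by a difference element $\Delta$ in the reduced monopole Floer homology of the protocork boundary \cite{LaduProto}.

For $c=2$, Ladu \cite[Thm. 1.1]{Ladu} computed this Floer homology over $\F=\Z/2$ and deduced that $U\cdot\Delta=0$. Our first result gives the optimal exponent for every $c$, with the same coefficients.

\begin{theorem}\label{thm:torsion}
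Let $Y$ be the boundary of a protocork of complexity $c$. Then
\[
U^{\lceil c/4\rceil}\cdot \HMred(Y)=0,
\]
and in particular $U^{\lceil c/4\rceil}\cdot\Delta=0$. For every even $c\geq 2$, the protocork of complexity $c$ with a single pair of spheres has $U^{\lceil c/4\rceil-1}\cdot\Delta\neq 0$.
\end{theorem}

This yields a linear lower bound for the complexity, which is attained in every even formal dimension.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item\label{item:bound} Suppose that $b^+(X_0)\geq 1$ and that $Z:X_0\to X_1$ changes a mod $2$ Seiberg-Witten invariant of formal dimension $d$ (for $b^+=1$, the invariants are taken in corresponding chambers). Then
\[
\cC(Z)\geq 2d+2.
\]
\item\label{item:exact} For every $r\geq 0$ there is an $h$-cobordism $Z_r$ from $E(1)\#(8r+2)\CPbar$ to itself which changes an invariant of formal dimension $2r$ and has
\[
\cC(Z_r)=4r+2.
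\]
Moreover, $Z_r$ is not a composite of $h$-cobordisms of smaller complexity.
\end{enumerate}
\end{theorem}

Next we turn to exotic pairs. Recall that $h$-cobordisms $X_0\to X_1$ are classified by the isometries $H_2(X_0)\to H_2(X_1)$ that they induce, and that every isometry occurs \cite{Wall,Kreck}.

\begin{theorem}\label{thm:pairs}
Let $r\geq 0$ and $m\geq 8r+1$, and let $X_0,X_1$ be any smooth manifolds homeomorphic to $E(1)\#m\CPbar$.
\begin{enumerate}
\item\label{item:infinite} There are infinitely many pairwise non-diffeomorphic $h$-cobordisms $X_0\to X_1$ of complexity at least $4r+2$.
\item\label{item:coset} The isometries induced by the $h$-cobordisms $X_0\to X_1$ of complexity less than $4r+2$ lie in a single coset of an infinite-index subgroup of the isometry group of $H_2(X_0)$.
\end{enumerate}
\end{theorem}

This should be compared with \cite[Thm. 1.2]{Ladu}, which concerns the blow-ups of $E(1)$ and of a Dolgachev surface or a knot surgery on $E(1)$. That theorem gives $2^{17}17!$ $h$-cobordisms of complexity at least $4$ after $17$ blow-ups. It also gives finitely many of complexity larger than $N$ after an undetermined number $m_N$ of blow-ups. Theorem~\ref{thm:pairs} gives complexity at least $6$ after $9$ blow-ups and at least $10$ after $17$, and shows that $m_N=2N+5$ suffices for every $N$. It produces infinitely many $h$-cobordisms, and it makes no assumption on the smooth structures.

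For the pairs considered in \cite{Ladu} we can also construct $h$-cobordisms whose complexity is determined up to an asymptotic factor of $2$.

\begin{proposition}\label{prop:twosided}
Let $X$ be a smooth manifold homeomorphic to $E(1)$. There is a constant $a$ such that, for every $r\geq 1$ and $m=8r+2$, some $h$-cobordism $Z:E(1)\#m\CPbar\to X\#m\CPbar$ satisfies
\[
4r+2\leq \cC(Z)\leq 8r+a\sqrt r .
\]
\end{proposition}

\subsection{Further comments and related work.}
The idea of detecting complexity through Seiberg-Witten invariants of high formal dimension is due to Morgan and Szab\'o \cite{MS}, as is the use of wall-crossing and of reflections in characteristic classes. They bound $d$ by a non-explicit function of $\cC(Z)$. Ladu \cite[Cor. 1.2]{LaduProto} expressed the bound in terms of the $U$-torsion order of $\Delta$, and determined this order for $c=2$ in \cite{Ladu}. Non-explicit results for manifolds with boundary are in \cite{LaduUniversal}. The upper bounds in this paper rest on a construction of Schwartz \cite{Schwartz}, which we recall in Lemma~\ref{lem:reflection}. As far as we know, no complexity larger than $2$ had been determined exactly.

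Our proof of Theorem~\ref{thm:torsion} does not use the computations of \cite{Ladu}. It combines the surgery exact triangle with Zemke's adjunction relation \cite{Zemke}, which extends relations of Fintushel and Stern \cite{FS} and of Ozsv\'ath and Szab\'o \cite{OSsymp}. The principle that one power of $U$ accounts for two units of genus appears in the higher type adjunction inequality \cite{OShigher} and in Rasmussen's bound on local $h$-invariants \cite{Rasmussen}. It also appears in the work of Juh\'asz and Zemke on stabilization distance \cite{JZ}. For surgeries on knots in $\Sph^3$, Gainullin \cite{Gainullin} bounded the torsion order of Floer homology in terms of the genus. The case $r=0$ of Theorem~\ref{thm:pairs}(\ref{item:coset}) is close to the theorem of Friedman and Morgan \cite{FM} that the diffeomorphisms of a blow-up of $E(1)$ realize a subgroup of infinite index in the isometry group.

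Some questions are left open. We determine the torsion order, but not the full Floer homology, of the protocork boundaries with a single pair of spheres. We do not know which positive multiples of $4$ occur as complexities. We also do not obtain a closed exotic pair for which \emph{every} $h$-cobordism has complexity larger than $2$.

\subsection{Structure of the paper.}
Section~\ref{sec:notation} fixes the notation. In section~\ref{sec:surgery} we compare the torsion orders of a $3$-manifold and of a $0$-surgery on it. In section~\ref{sec:protocork} we apply this to protocork boundaries and prove the bound in Theorem~\ref{thm:torsion}. Section~\ref{sec:applications} contains the proof of Theorem~\ref{thm:sharp} and of the optimality statement in Theorem~\ref{thm:torsion}. Theorem~\ref{thm:pairs} and Proposition~\ref{prop:twosided} are proved in sections~\ref{sec:pairs} and~\ref{sec:twosided}.

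\section{Notation conventions}\label{sec:notation}
Manifolds are smooth and oriented, and $3$-manifolds are closed and connected. Floer groups have coefficients in $\F$ and are summed over all \spinc structures. We write $\HF^-(Y)$ for the completed Heegaard Floer homology \cite[Sec. 2]{MO}. It is a finitely generated $\F[[U]]$-module, isomorphic by \cite{KLT} to the monopole Floer homology $\HMfrom_\bullet(Y)$ of \cite{KM}. The reduced group $\HMred(Y)$ is the torsion submodule of $\HMfrom_\bullet(Y)$. We set
\[
\ord(Y):=\min\{t\geq 0 \mid U^t\cdot\mathrm{Tors}\,\HF^-(Y)=0\}=\min\{t\geq 0 \mid U^t\cdot\HMred(Y)=0\}.
\]
The K\"unneth formula \cite{OSprop} over the principal ideal domain $\F[[U]]$ gives
\begin{equation}\label{eq:kunneth}
\ord(Y\#Y')\leq\max\{\ord(Y),\ord(Y')\},\qquad \ord(\#^b\,\Sph^1\times\Sph^2)=0 .
\end{equation}

A handle decomposition of $Z:X_0\to X_1$ is \emph{normal} if it has only handles of index $2$ and $3$ and the following holds in the middle level $X_{1/2}$. The attaching spheres $A_1,\dots,A_n$ of the $3$-handles are transverse to the belt spheres $B_1,\dots,B_n$ of the $2$-handles, and $A_i\cdot B_j=\delta_{ij}$. We write
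\[
|A_i\cap B_j|=\delta_{ij}+2k_{ij},\qquad c=2\sum_{i,j}k_{ij}.
\]
Then $\cC(Z)$ is the minimum of $c$ over all normal handle decompositions.

Let $P_{1/2}$ be a regular neighbourhood of the union of these spheres, so a plumbing of $2n$ copies of $\Sph^2\times D^2$. If it is disconnected, we take the boundary connected sum of its components. Surgery on the $B_j$ turns $P_{1/2}$ into the \emph{protocork} $P_0$, and surgery on the $A_i$ turns it into the \emph{reflection} $P_1$ \cite[Sec. 2.2]{LaduProto}. These three manifolds have the same boundary $Y$. They are defined for any matrix $(k_{ij})$ of non-negative integers, and we call $c$ their complexity. If $M$ is the complement of $P_{1/2}$ in $X_{1/2}$, then $X_i=P_i\cup_Y M$ for $i=0,1$, and $Z$ is a product over $M$.

For $i=0,1$, the group $H_2(P_i)$ vanishes and $H_1(P_i)$ is free \cite[Sec. 2.4]{LaduProto}. Hence $H^2(P_i)=0$ and $H^1(P_i)\to H^1(Y)$ is onto. In particular $P_i$ has a unique \spinc structure, and gluing it to a given one along $Y$ involves no choice. Let
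\[
x_i:=\HMfrom(P_i\setminus\ball)(\hat 1)\in\HMfrom_\bullet(Y),\qquad \Delta:=x_0+x_1 .
\]
By \cite[Thm. 1.1]{LaduProto}, $\Delta$ belongs to $\HMred(Y)$.

\section{Torsion order and $0$-surgery.}\label{sec:surgery}
For a cobordism $W$ and a \spinc structure $\fs$ on it, let $F_{W,\fs}$ be the induced map on $\HF^-$. It extends to a map $F_{W,\fs}(\zeta\otimes -)$, linear in $\zeta\in\F[U]\otimes\Lambda^*(H_1(W)/\mathrm{Tors})$ \cite{OStri}. For a connected surface $\Sigma$ of genus $g$ with one boundary component and a geometric symplectic basis $a_1,b_1,\dots,a_g,b_g$, put $\xi(\Sigma)=\prod_{i=1}^g(U+a_i\wedge b_i)$. We use the following result.

\begin{theorem}[{Zemke \cite[Thm. 1.5]{Zemke}}]\label{thm:zemke}
Let $\Sigma\subset W$ be a closed oriented surface, divided by a simple closed curve into connected subsurfaces $\Sigma_w$ and $\Sigma_z$. If
\[
\langle c_1(\fs),[\Sigma]\rangle-[\Sigma]\cdot[\Sigma]+2g(\Sigma_z)-2g(\Sigma_w)=0,
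\]
then $F_{W,\fs}(\xi(\Sigma_w)\otimes -)=F_{W,\fs-PD[\Sigma]}(\xi(\Sigma_z)\otimes -)$.
\end{theorem}

The relation is proved in \cite{Zemke} up to $\F[U]$-equivariant chain homotopy on $CF^-$, so it passes to the completion.

Call a connected oriented surface of genus $g$ in a manifold \emph{half-trivial} if it contains $g$ disjoint simple closed curves which have connected complement in the surface and are null-homologous in the ambient manifold.

\begin{lemma}\label{lem:vanishing}
Suppose that a cobordism $W$ contains a closed half-trivial surface $\Sigma$ of genus $g$ and self-intersection $-1$. Then the map $F_W=\sum_\fs F_{W,\fs}$ on $\HF^-$ satisfies $U^{\lceil g/2\rceil}F_W=0$.
\end{lemma}

\begin{proof}
Let $g_w,g_z\geq 0$ be integers with $g_w+g_z\geq g$. Adding trivial handles inside a ball, we turn $\Sigma$ into a half-trivial surface of genus $g_w+g_z$ in the same homology class. Complete its null-homologous curves $a_i$ to a geometric symplectic basis $a_i,b_i$, and divide the surface by a curve separating the first $g_w$ pairs from the others. Since $a_i=0$ in $H_1(W)$, the elements $\xi(\Sigma_w)$ and $\xi(\Sigma_z)$ act as $U^{g_w}$ and $U^{g_z}$. So Theorem~\ref{thm:zemke} gives
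\begin{equation}\label{eq:relation}
U^{g_w}F_{W,\fs}=U^{g_z}F_{W,\fs-PD[\Sigma]}\qquad\text{if }\ \langle c_1(\fs),[\Sigma]\rangle+1=2(g_w-g_z).
\end{equation}

Fix an orbit of $\Z\cdot PD[\Sigma]$ in the set of \spinc structures on $W$. The number $\langle c_1(\fs),[\Sigma]\rangle$ is odd, and subtracting $PD[\Sigma]$ from $\fs$ raises it by $2$. Thus, for each odd $j$, the orbit contains exactly one $\fs$ with $\langle c_1(\fs),[\Sigma]\rangle=j$. Let $F_j$ be its cobordism map.

Put $r=\lceil g/2\rceil$ and let $t\geq 0$. Applying \eqref{eq:relation} with $(g_w,g_z)=(r+t,r)$ and with $(g_w,g_z)=(r,r+t)$, we get
\[
U^rF_{2t+1}=U^{r+t}F_{2t-1},\qquad U^rF_{-2t-1}=U^{r+t}F_{-2t+1}.
\]
For $t=0$ either equation says that $U^r(F_1+F_{-1})=0$. For $t\geq 1$ their sum is
\[
U^r(F_{2t+1}+F_{-2t-1})=U^t\cdot U^r(F_{2t-1}+F_{-2t+1}).
\]
By induction, $U^r(F_j+F_{-j})=0$ for all odd $j>0$. The series defining $F_W$ converges $U$-adically, so we may group its terms in these pairs, orbit by orbit. Hence $U^rF_W=0$.
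\end{proof}

\begin{proposition}\label{prop:zerosurgery}
Let $J$ be a knot in a $3$-manifold $Y$ which bounds a half-trivial Seifert surface of genus $g$. Then
\[
\ord(Y)\leq\ord(Y_0(J))+\lceil g/2\rceil .
\]
\end{proposition}

\begin{proof}
The surgery exact triangle (\cite[Sec. 9]{OSprop}, and \cite[Sec. 2]{MO} for the completed groups) contains the exact sequence of $\F[[U]]$-modules
\[
\HF^-(Y_{+1}(J))\xrightarrow{\ F_W\ }\HF^-(Y)\longrightarrow\HF^-(Y_0(J)).
\]
Here $W$ is the trace of $+1$-surgery on $J$, with its orientation reversed and read from $Y_{+1}(J)$ to $Y$. Capping the Seifert surface with a disk in the $2$-handle gives a closed half-trivial surface in $W$ of genus $g$ and self-intersection $-1$.

Let $x\in\HF^-(Y)$ be a torsion element and let $t=\ord(Y_0(J))$. The image of $x$ in $\HF^-(Y_0(J))$ is torsion, so $U^tx$ maps to zero. Therefore $U^tx$ lies in the image of $F_W$, and $U^{t+\lceil g/2\rceil}x=0$ by Lemma~\ref{lem:vanishing}.
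\end{proof}

\section{Bounding the torsion of $\HMfrom_\bullet(Y)$.}\label{sec:protocork}
Let $Y$ be the boundary of a protocork with matrix $(k_{ij})_{1\leq i,j\leq n}$ and complexity $c=2k$. By \eqref{eq:kunneth} it is enough to prove the bound in Theorem~\ref{thm:torsion} when the union of the spheres $A_i,B_j$ is connected. We assume this throughout the section.

\begin{lemma}\label{lem:description}
$Y$ is obtained by integral surgery on a link $L_1\cup\dots\cup L_n$ in a connected sum $Y^{(0)}$ of copies of $\Sph^1\times\Sph^2$. There are embedded spheres $S_1,\dots,S_n\subset Y^{(0)}$, transverse to the link, with
\[
S_i\cdot L_j=\delta_{ij},\qquad |S_i\cap L_j|=\delta_{ij}+2k_{ij}.
\]
\end{lemma}

\begin{proof}
Choose disjoint tubular neighbourhoods $A_i\times D^2$ which meet the spheres $B_j$ in fibres. In each $B_j$, join these fibres by disjoint arcs so that the union of the fibres and the arcs is contractible. Let $N$ be the union of the $A_i\times D^2$ with thin neighbourhoods of all the arcs. Then $N$ is connected and is obtained from copies of $\Sph^2\times D^2$ by attaching $1$-handles. So $Y^{(0)}:=\partial N$ is a connected sum of copies of $\Sph^1\times\Sph^2$.

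Each $B_j\cap N$ is a disk, hence so is its complement in $B_j$. Therefore $P_{1/2}$ is obtained from $N$ by attaching $2$-handles along the knots $L_j:=B_j\cap\partial N$. Pick $z_i\in\partial D^2$ so that $S_i:=A_i\times\{z_i\}$ misses the feet of the $1$-handles. Then $S_i\cap L_j=(A_i\cap B_j)\times\{z_i\}$. The signs agree if $L_j$ is oriented as the boundary of $B_j\cap N$.
\end{proof}

\begin{proposition}\label{prop:ordered}
Let $g_i=\sum_{j\leq i}k_{ij}$. Then $\ord(Y)\leq\sum_{i=1}^n\lceil g_i/2\rceil$.
\end{proposition}

\begin{proof}
Let $Y^{(i)}$ be the result of the surgeries on $L_1,\dots,L_i$, so that $Y^{(n)}=Y$. Since $\ord(Y^{(0)})=0$, it suffices to show that
\begin{equation}\label{eq:step}
\ord(Y^{(i)})\leq\ord(Y^{(i-1)})+\lceil g_i/2\rceil .
\end{equation}
Let $E$ be the exterior of $L_1\cup\dots\cup L_i$ in $Y^{(0)}$, and let $\mu_j$ be the meridian of $L_j$. For $j\leq i$, the boundary of $S_j\cap E$ is homologous in $\partial E$ to $\pm\mu_j$, because $S_j\cdot L_l=\delta_{jl}$. Hence $\mu_1,\dots,\mu_i$ are null-homologous in $E$.

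We now modify $S_i$. Whenever it meets some $L_j$ with $j\leq i$ in points of both signs, two points of opposite sign are adjacent along $L_j$. We remove them by attaching a tube which follows the arc of $L_j$ between them, and we repeat with thinner and thinner tubes. After $g_i$ steps we have a connected oriented surface of genus $g_i$ which misses $L_1,\dots,L_{i-1}$ and meets $L_i$ once. Its intersection with $E$ is a surface $\Sigma_i$ with boundary $\mu_i$. The waist circles of the $g_i$ tubes have connected complement in $\Sigma_i$. Each of them is a meridian $\mu_j$ with $j\leq i$, so $\Sigma_i$ is half-trivial in $E$.

Let $J_i\subset Y^{(i)}$ be the core of the surgery solid torus of $L_i$. The surgery is integral, so $\mu_i$ is a longitude of $J_i$. Thus $\Sigma_i$ extends to a half-trivial Seifert surface for $J_i$, and $\mu_i$ is the Seifert longitude. It follows that $0$-surgery on $J_i$ gives back $Y^{(i-1)}$. Now \eqref{eq:step} is Proposition~\ref{prop:zerosurgery}.
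\end{proof}

The entries $k_{ij}$ with $i<j$ do not contribute to this estimate. A suitable numbering of the spheres makes the saving large enough to absorb the rounding.

\begin{proof}[Proof of the bound in Theorem~\ref{thm:torsion}]
Consider the directed multigraph with vertices $1,\dots,n$ and $k_{ij}$ arrows from $i$ to $j$. It has $k$ arrows, and its underlying graph is connected by our assumption. Choose a spanning tree. A tree has no directed cycles, so we can renumber the pairs $(A_i,B_i)$ so that each of its $n-1$ arrows goes from a smaller to a larger index. Then $\sum_i g_i\leq k-(n-1)$, and Proposition~\ref{prop:ordered} gives
\[
\ord(Y)\leq\sum_{i=1}^n\frac{g_i+1}{2}\leq\frac{k+1}{2}.
\]
As $\ord(Y)$ is an integer, $\ord(Y)\leq\lceil k/2\rceil=\lceil c/4\rceil$.
\end{proof}

\section{Applications to complexity of $h$-cobordisms.}\label{sec:applications}

\subsection{Variation of Seiberg-Witten invariants.}
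Let $X$ be a closed, $1$-connected $4$-manifold with $b^+(X)\geq 1$. We identify \spinc structures with characteristic classes $K\in H_2(X)$. The formal dimension is
\[
d(K)=\tfrac14\big(K^2-2\chi(X)-3\sigma(X)\big).
\]
When $d(K)$ is even and non-negative, $\fm(X,K)\in\F$ denotes the Seiberg-Witten invariant obtained by evaluating $U^{d(K)/2}$ on the moduli space. It satisfies the blow-up formula $\fm(X\#\CPbar,K\pm E)=\fm(X,K)$, where $E$ is the exceptional class \cite{FS}.

If $b^+(X)=1$, we choose one component of $\{x\in H_2(X;\mathbb R)\mid x^2>0\}$, the \emph{forward cone}, and $\fm$ stands for the chamber invariant $\fm_+$ of \cite[Sec. 27.5]{KM}. A \emph{forward null class} is a non-zero integral class of square zero in the closure of the forward cone. Put $\theta(t)=1$ for $t>0$ and $\theta(t)=0$ for $t\leq 0$. For a metric with forward period point $\omega$ and $K\cdot\omega\neq 0$, the wall-crossing formula \cite{KMthom,KM} says that $\fm(X,K)$ is the sum of $\theta(K\cdot\omega)$ and the invariant computed with a small perturbation. This fixes our sign convention. We need three standard facts about the case $b^+(X)=1$.

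\begin{enumerate}
\item[(SW1)] Changing the forward cone adds $1$ to $\fm(X,K)$, and $\fm(X,K)+\fm(X,-K)=1$.
\item[(SW2)] There is a class $\omega$ in the forward cone such that $\fm(X,K)=\theta(K\cdot\omega)$ for all but finitely many $K$ with $d(K)\geq 0$.
\item[(SW3)] Let $\Sigma\subset X$ be a connected surface representing a primitive forward null class $e$ with $K\cdot e\neq 0$. Let $\psi\in\HMfrom_\bullet(\Sigma\times\Sph^1)$ be the relative invariant of $X\setminus\nu\Sigma$ in the \spinc structure induced by $K$. Then
\[
\fm(X,K)=\theta(K\cdot e)+\lambda\big(U^{d(K)/2}\psi\big),
\]
where $\lambda$ is a linear functional depending only on $\nu\Sigma$ and its \spinc structure.
\end{enumerate}

Here (SW1) is wall-crossing together with conjugation symmetry. (SW2) holds because, for a fixed metric, only finitely many unperturbed moduli spaces of non-negative formal dimension are non-empty \cite{Witten}.

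(SW3) is the gluing formula \cite[Prop. 27.5.1]{KM}, with $\lambda$ the pairing with the relative invariant of $\nu\Sigma$. The pairing computes the invariant of a metric with a long neck along $\Sigma\times\Sph^1$, whose period point is close to the ray of $e$. No local coefficients are needed in this case, so the formula holds over $\F$. Indeed, the \spinc structure on the neck is not torsion, so there are no reducibles. Moreover, the classes $K+2je$ with the same restrictions to the two sides have distinct formal dimensions $d(K)+jK\cdot e$, so only $K$ contributes.

Let $Z:X_0\to X_1$ be an $h-$cobordism inducing $\Phi:H_2(X_0)\to H_2(X_1)$. If $b^+=1$, choose forward cones which correspond under $\Phi$. For even $d\geq 0$, define the \emph{variation set}
\[
V_d(Z):=\{K\in H_2(X_0)\text{ characteristic}\mid d(K)=d,\ \ \fm(X_0,K)\neq\fm(X_1,\Phi K)\}.
\]
By (SW1) it does not depend on the choice of cones. To say that $Z$ changes an invariant of formal dimension $d$ means that $V_d(Z)\neq\emptyset$. The condition $V_d=\emptyset$ is preserved by composing and by reversing $h$-cobordisms.

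The next lemma is \cite[Cor. 1.2]{LaduProto}, together with its extension to $b^+=1$ noted in \cite[Sec. 6.2]{Ladu}. We include a proof in order to keep track of the chambers.

\begin{lemma}\label{lem:variation}
Let $\Delta$ be the difference element of a normal handle decomposition of $Z$. If $U^{d/2}\Delta=0$, then $V_d(Z)=\emptyset$.
\end{lemma}

\begin{proof}
Let $d(K)=d$. The \spinc structures $K$ and $\Phi K$ are restrictions of one on $Z$, so they agree on $M$. If $b^+>1$, the gluing formula \cite[Prop. 3.6.1]{KM} expresses $\fm(X_0,K)$ and $\fm(X_1,\Phi K)$ as the values on $U^{d/2}x_0$ and $U^{d/2}x_1$ of one linear functional, determined by $M$ and its \spinc structure. These two elements are equal by hypothesis.

Now let $b^+=1$. After blowing up a point of $M$ we may assume that the intersection form is odd and indefinite. Then $K\neq 0$, and the null classes span $H_2(X_0;\mathbb Q)$. So there is a primitive forward null class $e$ with $K\cdot e\neq 0$. Since $H_2(X_0,M)\simeq H^2(P_0)=0$, we can represent $e$ by a connected surface $\Sigma$ in the interior of $M$. In $X_1$ the same surface represents $\Phi e$.

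Regard $M\setminus\nu\Sigma$, with its \spinc structure, as a cobordism from $Y$ to $\Sigma\times\Sph^1$. By the composition law, the relative invariant of $X_i\setminus\nu\Sigma$ is $\HMfrom(M\setminus\nu\Sigma)(x_i)$. Hence (SW3) gives
\[
\fm(X_0,K)+\fm(X_1,\Phi K)=\lambda\big(\HMfrom(M\setminus\nu\Sigma)(U^{d/2}\Delta)\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(\ref{item:bound})]
Suppose that $Z$ has a normal handle decomposition with $c\leq 2d$. Since $d$ is even, $\lceil c/4\rceil\leq d/2$. So $U^{d/2}\Delta=0$ by section~\ref{sec:protocork}, and $V_d(Z)=\emptyset$ by Lemma~\ref{lem:variation}. Thus $V_d(Z)\neq\emptyset$ forces $\cC(Z)>2d$, and $\cC(Z)$ is even.
\end{proof}

\subsection{Reflections.}
For $\alpha\in H_2(X)$ with $\alpha^2=-2$, let $\rho_\alpha(x)=x+(x\cdot\alpha)\alpha$ be the reflection in $\alpha$. When $b^+(X)=1$ it preserves the forward cone, because it fixes a class of positive square. The following is a form of Schwartz's upper bound \cite[Thm. 1.1]{Schwartz}. We give the construction because the exact count matters.

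\begin{lemma}\label{lem:reflection}
Suppose that $\alpha^2=-2$ and that $\alpha$ is represented by an immersed sphere with $p$ positive and at most $p+1$ negative double points. Then the $h$-cobordism $X\to X$ inducing $\rho_\alpha$ has a normal handle decomposition with a single pair of spheres, meeting in $2p+1$ points.
\end{lemma}

\begin{proof}
In $X\#(\Sph^2\times\Sph^2)$ consider $B=\Sph^2\times\{pt\}$ and $G=\{pt\}\times\Sph^2$. Add local kinks to the immersed sphere until it has exactly $p+1$ negative double points, and tube it to a parallel copy of $B$. The result is an immersed sphere $Q$ in the class $\alpha+[B]$, which misses $B$ and meets $G$ once, positively.

We remove the $2p+1$ double points by Norman's trick \cite{Norman}. For a double point of sign $\epsilon$, take a parallel copy $G'$ of $G$, oriented so that $Q\cdot G'=-\epsilon$. Choose an arc in $Q$ which leaves the double point along one sheet and ends at $Q\cap G'$. Tube the other sheet to $G'$, using the normal circle bundle of $Q$ over the arc. We take the copies of $G$ to be distinct, and the arcs to be disjoint from each other and from $G$. This produces an embedded sphere $A$ with
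\[
[A]=\alpha+[B]+[G],\qquad |A\cap G|=1,\qquad |A\cap B|=2p+1 .
\]
In particular $A\cdot A=0$ and $A\cdot B=1$. So there is an $h$-cobordism with middle level $X\#(\Sph^2\times\Sph^2)$, belt sphere $B$ and attaching sphere $A$. Its incoming end is $X$.

A regular neighbourhood of $A\cup G$ is a punctured $\Sph^2\times\Sph^2$, and surgery on either sphere turns it into a ball. Hence the outgoing end, which is the surgery on $A$, is identified with the surgery on $G$, which is $X$.

To compute the induced isometry, lift $x\in H_2(X)$ to the class $x-(x\cdot\alpha)[B]$, which is orthogonal to $[A]$ and $[B]$. Adding $(x\cdot\alpha)[A]$ does not change its image in the outgoing end. The result is $\rho_\alpha(x)+(x\cdot\alpha)[G]$, which is orthogonal to $[A]$ and $[G]$. Its image after surgery on $G$ is $\rho_\alpha(x)$.
\end{proof}

\subsection{Sharpness.}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(\ref{item:exact})]
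Write
\[
X=E(1)\#(8r+2)\CPbar\simeq(\Sph^2\times\Sph^2)\#(8r+10)\CPbar .
\]
Let $S,F$ be the classes of the two factors of $\Sph^2\times\Sph^2$, let $E_i$ be the exceptional classes, and set
\[
\alpha=2S+(2r+2)F-\sum_{i=1}^{8r+10}E_i .
\]
This class is characteristic and $\alpha^2=-2$. Since $2\chi(X)+3\sigma(X)=-8r-2$, we have $d(\alpha)=2r$. Let $Z_r$ be the $h$-cobordism inducing $\rho_\alpha$. As $\rho_\alpha(\alpha)=-\alpha$, (SW1) shows that $\alpha\in V_{2r}(Z_r)$. So $\cC(Z_r)\geq 4r+2$ by item (\ref{item:bound}). By the same item, any composite of $h$-cobordisms of complexity less than $4r+2$ has $V_{2r}=\emptyset$, so it is not $Z_r$.

For the upper bound, take two parallel spheres in the class $S$ and $2r+2$ parallel spheres in the class $F$. These $2r+4$ spheres meet in $4r+4$ positive points. Resolving $2r+3$ of the points, along a spanning tree of the configuration, gives an immersed sphere with $2r+1$ double points, all positive. Tubing it to the exceptional spheres, suitably oriented, gives a representative of $\alpha$ with the same double points. By Lemma~\ref{lem:reflection}, $Z_r$ has a normal handle decomposition with one pair of spheres and $c=4r+2$.
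\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:torsion}]
Let $c\geq 2$ be even and put $r=\lceil c/4\rceil-1$, so that $c$ is $4r+2$ or $4r+4$. We have just found a decomposition of $Z_r$ with one pair of spheres and $4r+2$ excess intersections. A finger move of $A$ through $B$ gives one with $4r+4$. So the protocork of complexity $c$ with one pair of spheres arises from a decomposition of $Z_r$. Since $V_{2r}(Z_r)\neq\emptyset$, Lemma~\ref{lem:variation} gives $U^r\Delta\neq 0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pairs}.}\label{sec:pairs}
Orient $X_0$ and $X_1$ so that $b^+=1$. Fix an isometry $\Phi_0:H_2(X_0)\to H_2(X_1)$ and forward cones which correspond under it. Let $\cK\subset H_2(X_0)$ be the set of characteristic classes with $d(K)=2r$, that is, with
\[
K^2=8r-m<0 .
\]
The lattice $H_2(X_0)$ is isometric to that of $(\Sph^2\times\Sph^2)\#(m+8)\CPbar$. So $\cK$ is non-empty, as it contains $2S+(2r+2)F-\sum_{i=1}^{m+8}E_i$.

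The rays of forward null classes are dense among the rays in the boundary of the forward cone, because rational points are dense in the unit sphere. Each $K\in\cK$ has negative square, so $K^\perp$ cuts through the forward cone. Hence there are forward null classes $e_+$ and $e_-$, depending on $K$, with
\begin{equation}\label{eq:twosides}
K\cdot e_+>0>K\cdot e_- .
\end{equation}

For a forward null class $e$, choose $v\in e^\perp$ with $v^2$ negative and even. The Eichler transvection $T_e$ associated with $e$ and $v$ is the isometry of $H_2(X_0)$ whose powers are
\[
T_e^j(x)=x+j\big((x\cdot e)v-(x\cdot v)e\big)-\tfrac12j^2v^2(x\cdot e)e .
\]
It fixes $e$, so it preserves the forward cone. Moreover
\begin{equation}\label{eq:limit}
j^{-2}\,T_e^j(x)\longrightarrow\tfrac12|v^2|(x\cdot e)e\qquad\text{as } j\to\infty .
\end{equation}

\begin{lemma}\label{lem:transvection}
If $K\in\cK$ and $K\cdot e\neq 0$, then for all sufficiently large $j$
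\[
\fm(X_0,T_e^jK)=\fm(X_1,\Phi_0T_e^jK)=\theta(K\cdot e).
\]
\end{lemma}

\begin{proof}
Any $\omega$ in the forward cone has $e\cdot\omega>0$. So by \eqref{eq:limit}, $T_e^jK\cdot\omega$ diverges, with the sign of $K\cdot e$. In particular $T_e^jK$ eventually leaves every finite set. Now apply (SW2) to $X_0$ and to $X_1$.
\end{proof}

\begin{lemma}\label{lem:manywalls}
For every $N\geq 0$ there are a forward null class $e$ and distinct $K_1,\dots,K_N\in\cK$ such that $\fm(X_0,K_i)=1$ and $K_i\cdot e<0$ for all $i$.
\end{lemma}

\begin{proof}
The case $N=0$ is trivial. Suppose that $e,K_1,\dots,K_N$ are given, and fix $K\in\cK$. The inequalities $K_i\cdot e<0$ are open conditions on the ray of $e$, so we may assume that $K\cdot e\neq 0$. Replacing $K$ by $-K$ if necessary, we have $K\cdot e>0$. Take $e_-$ as in \eqref{eq:twosides}. It is not proportional to $e$, so $e_-\cdot e>0$.

Put $e'=T_e^je_-$ and $K_{N+1}=T_e^jK$, with $j$ large. By \eqref{eq:limit} the ray of $e'$ is close to that of $e$, so $K_i\cdot e'<0$ for $i\leq N$. Also $K_{N+1}\cdot e'=K\cdot e_-<0$, and $\fm(X_0,K_{N+1})=1$ by Lemma~\ref{lem:transvection}. Finally $K_{N+1}\cdot e=K\cdot e>0$, so $K_{N+1}$ differs from $K_1,\dots,K_N$.
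\end{proof}

\begin{proof}[Proof of item (\ref{item:infinite})]
We first check that $V_{2r}(Z)$ is finite for every $Z:X_0\to X_1$. Identify the two lattices by means of $Z$, and let $\omega_0,\omega_1$ be the classes given by (SW2) for the two ends. All but finitely many $K\in V_{2r}(Z)$ satisfy $\theta(K\cdot\omega_0)\neq\theta(K\cdot\omega_1)$, and are therefore orthogonal to some $\omega$ on the segment from $\omega_0$ to $\omega_1$. The spaces $\omega^\perp$ form a compact family of negative definite subspaces, and $K^2$ is fixed. So these $K$ lie in a bounded set, and there are finitely many of them.

The number $|V_{2r}(Z)|$ is a diffeomorphism invariant of $Z$. Indeed, it does not change when the ends are exchanged, and any diffeomorphism between ends preserves the orientation because the signature is non-zero.

Given $N\geq 1$, take $e$ and $K_1,\dots,K_N$ from Lemma~\ref{lem:manywalls}. Let $Z$ be the $h$-cobordism inducing $\Phi_0T_e^j$, with $j$ large. By Lemma~\ref{lem:transvection}, $\fm(X_1,\Phi_0T_e^jK_i)=0$ for all $i$, whereas $\fm(X_0,K_i)=1$. So $|V_{2r}(Z)|\geq N$. Thus $|V_{2r}|$ takes infinitely many positive values on $h$-cobordisms $X_0\to X_1$. The corresponding $h$-cobordisms are pairwise non-diffeomorphic, and they have complexity at least $4r+2$ by Theorem~\ref{thm:sharp}(\ref{item:bound}).
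\end{proof}

\begin{proof}[Proof of item (\ref{item:coset})]
Let $\mathcal G$ be the group of isometries induced by the $h$-cobordisms $X_0\to X_0$ with $V_{2r}=\emptyset$. If $\Phi$ and $\Phi'$ are induced by $h$-cobordisms $X_0\to X_1$ of complexity less than $4r+2$, then $\Phi^{-1}\Phi'\in\mathcal G$ by Theorem~\ref{thm:sharp}(\ref{item:bound}). It remains to see that $\mathcal G$ has infinite index.

Suppose that the index is finite. Take $K\in\cK$ and $e_\pm$ as in \eqref{eq:twosides}. Then $\mathcal G$ contains arbitrarily high powers of $T_{e_+}$ and of $T_{e_-}$. By Lemma~\ref{lem:transvection}, the former give $\fm(X_0,K)=1$ and the latter give $\fm(X_0,K)=0$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:twosided}.}\label{sec:twosided}
\begin{proof}
Fix an $h$-cobordism $E(1)\to X$ and a normal handle decomposition, with spheres $A_i,B_i\subset X_{1/2}$ for $1\leq i\leq n$. Represent the standard basis $H,E_1,\dots,E_9$ of $H_2(E(1))$ by disjoint embedded spheres which miss the attaching circles of the $2$-handles. We regard them as spheres in $X_{1/2}$, disjoint from the $B_i$ and transverse to the $A_i$. The constants implicit in $O(\cdot)$ depend only on these choices.

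Blowing up $m=8r+2$ times, away from all these spheres, gives an $h$-cobordism
\[
Z':E(1)\#m\CPbar\to X\#m\CPbar
\]
with $\cC(Z')=O(1)$. Let $\Phi$ be its isometry.

Let $h$ be the least positive odd integer with $h^2\geq 8r+9$, and write $h^2=8r+9+8t$. Since $(h-2)^2<8r+9$, we have $0\leq t<h/2$ and $h=O(\sqrt r)$. Also $t\leq m$. Set
\[
\alpha=hH-\sum_{i=1}^{9+m}c_iE_i ,
\]
where $c_i=3$ for the last $t$ indices and $c_i=1$ for the others. Then $\alpha$ is characteristic, $\alpha^2=-2$ and $d(\alpha)=2r$. Let $Z''$ be the $h$-cobordism inducing $\Phi\rho_\alpha$. By (SW1), $\alpha$ belongs to $V_{2r}(Z')$ or to $V_{2r}(Z'')$. So one of $Z'$ and $Z''$ has complexity at least $4r+2$, and it remains to show that $\cC(Z'')\leq 8r+O(\sqrt r)$.

Take $h$ push-offs of the sphere $H$, any two meeting once, and resolve $h-1$ of the intersections along a spanning tree. This gives an immersed sphere in the class $hH$ with $p=(h-1)(h-2)/2$ positive double points. In the same way, $-3E_i$ is represented by an immersed sphere with one negative double point. Tubing the pieces together, we represent $\alpha$ by an immersed sphere in $X_{1/2}\#m\CPbar$ with $p$ positive and $t\leq p+1$ negative double points. It misses the $B_i$ and meets the $A_i$ in $O(h)$ points.

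Apply the construction of Lemma~\ref{lem:reflection} to this sphere, keeping the new $\Sph^2\times\Sph^2$ summand and all the tubes away from the $A_i$ and $B_i$. We get two spheres meeting in $2p+1$ points. This time we call the standard one $A_0$ and the other one $B_0$. Consider the cobordism with belt spheres $B_0,\dots,B_n$ and attaching spheres $A_0,\dots,A_n$. Since $A_0$ misses $B_1,\dots,B_n$, the two handles labelled $0$ can be attached first. They form the reverse of the $h$-cobordism of Lemma~\ref{lem:reflection}, which also induces $\rho_\alpha$, and the remaining handles form $Z'$. So this cobordism is $Z''$.

The decomposition has $2p+O(h)$ intersection points. It is normal except that the numbers $A_i\cdot B_0$, for $i\geq 1$, may be non-zero, and these are $O(h)$. We cancel them by $O(h)$ handle slides. Each slide tubes $B_0$ to a parallel copy of some $B_i$, along an arc missing the other spheres, and adds $O(1)$ intersection points. Therefore
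\[
\cC(Z'')\leq 2p+O(h)=8r+O(\sqrt r).\qedhere
\]
\end{proof}

\end{document}
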